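\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\oX}{\overline{X}}
\newcommand{\oZ}{\overline{Z}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\tilde}{\widetilde}

\title{Near-optimal sampling bounds for Projected Langevin Monte Carlo}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to logarithmic factors, how many steps projected Langevin Monte Carlo (LMC) needs to sample from a log-concave distribution on a convex body. Suppose that the body lies between balls of radii $1$ and $R$ in $\R^n$ and that the potential is $L$-Lipschitz. Then $\tilde O(R^2(n+RL)^2/\eps^2)$ steps give accuracy $\eps$ in total variation, from any starting point and with no smoothness assumption. We prove a matching lower bound, valid for every constant step size. For the uniform distribution the answer is $\tilde\Theta(R^2n^2/\eps^2)$, whereas the bound of Bubeck, Eldan and Lehec was $\tilde O(R^6n^7/\eps^8)$.
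\end{abstract}

\section{Introduction}
Fix a convex body $K\subset\R^n$ which contains a Euclidean ball of radius $1$ and fits inside one of radius $R$. Let $f:K\to\R$ be convex and $L$-Lipschitz. We do not assume that $f$ is differentiable: $\nabla f$ stands for any Borel choice of subgradients with $|\nabla f|\le L$. The target is the probability measure
\[
\mu(dx)\ \propto\ e^{-f(x)}\,\mathbf 1_K(x)\,dx .
\]
Write $\cP_K$ for the nearest point map onto $K$, and let $\xi_0,\xi_1,\dots$ be independent standard Gaussian vectors. Projected LMC with step size $\eta>0$ is the chain
\begin{equation}\label{eq:LMC}
\oX_{k+1}=\cP_K\Big(\oX_k-\frac\eta2\nabla f(\oX_k)+\sqrt\eta\,\xi_k\Big).
\end{equation}

Throughout, $\TV$ is the total variation distance, $\cW_2$ is the quadratic Wasserstein distance and $\B$ is the Euclidean unit ball. The letters $c,C$ denote positive universal constants that may change from line to line, and $\tilde O$ hides logarithmic factors. Bubeck, Eldan and Lehec \cite{BEL} proved that $\TV(\oX_N,\mu)\le\eps$ after $\tilde O(R^6n^7/\eps^8)$ steps when $\mu$ is uniform, and after $\tilde O(R^6\max(n,RL,R\beta)^{12}/\eps^{12})$ steps when $\nabla f$ is $\beta$-Lipschitz. They asked for better exponents. Our answer is in terms of
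\[
\Lambda=n+RL .
\]

\begin{theorem}\label{th:upper}
For every starting point in $K$, every $0<\eta\le1/2$ and every $N$,
\begin{equation}\label{eq:main}
\TV(\oX_N,\mu)\le 2e^{-cN\eta/R^2}+C\Lambda\sqrt\eta\,\log^{3/2}(R^2/\eta).
\end{equation}
In particular, for $0<\eps\le1/2$, one has $\TV(\oX_N,\mu)\le\eps$ as soon as
\[
\eta=\frac{c\,\eps^2}{\Lambda^2\log^3(R\Lambda/\eps)},\qquad
N\ge C\,\frac{R^2\Lambda^2}{\eps^2}\,\log(1/\eps)\,\log^3(R\Lambda/\eps).
\]
\end{theorem}

The same statement holds with unbiased stochastic subgradients, see Subsection~\ref{sec:sg}. None of the polynomial exponents can be lowered.

\begin{theorem}\label{th:lower}
Let $n\ge3$, $R\ge12$ and $L\ge0$. There are a convex body $\B\subset K\subset R\B$ and a linear $L$-Lipschitz function $f$ with the following property. If $\oX_0=0$, $\eps\le c$ and $\TV(\oX_N,\mu)\le\eps$ for some step size $\eta>0$, then
\[
\eta\le \frac{C\eps^2}{\Lambda^2}\qquad\text{and}\qquad N\ge c\,\frac{R^2\Lambda^2}{\eps^2}\,\log(1/\eps).
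\]
\end{theorem}

The two bounds differ by the factor $\log^3(R\Lambda/\eps)$. We have not been able to remove it.

\subsection{Context and related works}
To our knowledge the bounds of \cite{BEL} were still the best ones stated for \eqref{eq:LMC} in total variation on a general convex body; see the recent comparison in \cite[Table~1]{NWWZ}. Later work on this chain went in two directions. Altschuler and Talwar \cite{AT} showed that for smooth $f$ it approaches \emph{its own} stationary law in $O(R^2/\eta)$ steps, and that this is tight. This accounts for the first term in \eqref{eq:main} but leaves the bias open. The bias has been studied in Wasserstein distances, by Lamperski \cite{Lam} for non-convex potentials and by Lehec \cite{Leh} for non-smooth convex ones. Both obtain an error of order $\eta^{1/4}$. For the uniform measure, \cite{Leh} gives $\cW_2\le\eps$ in $\tilde O(R^6n^3/\eps^4)$ steps. Since $\cW_2^2\le4R^2\,\TV$, Theorem~\ref{th:upper} also improves this, to $\tilde O(R^6n^2/\eps^4)$.

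In smooth domains, weak errors of order about $\sqrt\eta$ are known for projection schemes \cite{CPS,NWWZ}, with constants that depend on the dimension and on the regularity of the boundary. Under additional quantitative assumptions on the boundary and the potential, \cite{NWWZ} obtains $\tilde O(n^2/\eps^4)$ steps in $\cW_2$. Theorem~\ref{th:upper} gives the rate $\sqrt\eta$ in total variation for every convex body, with the right dependence on the dimension.

Another line of work replaces the constraint by a penalty. This gives total variation bounds of $\tilde O(n^5/\eps^6)$ in \cite{BDMP} and $\tilde O(n/\eps^{10})$ in \cite{GHZ}, for different chains and with the other parameters of the problem held fixed. The analyses of proximal Langevin algorithms in \cite{DMM,SR,XZ} assume a Lipschitz non-smooth part or a weakly differentiable density, which excludes the uniform measure on a body.

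Our results concern the chain \eqref{eq:LMC} and not the best possible algorithm. Walks that preserve $\mu$ exactly depend only logarithmically on $1/\eps$ and need only membership queries; see \cite{KV} for recent bounds. Still, the comparison with hit-and-run raised in \cite{BEL} now looks different. For the uniform measure and fixed accuracy, the bound of Lov\'asz and Vempala \cite{LV} for hit-and-run is $\tilde O(n^2R^2)$ steps from a warm start. Projected LMC achieves this number of steps from every point.

\subsection{Contribution and paper organization}
The proofs in \cite{BEL,Leh} couple the chain with a reflected diffusion and use convexity as in Tanaka \cite{Tan}. The \emph{squared} distance between the two processes is then allowed to grow at a rate of order at least $\Lambda\sqrt\eta$, which leads to the exponent $1/4$. The obstacle is that the chain has a boundary layer of width about $\sqrt\eta$, in which its law is far from $\mu$. This layer is well understood in dimension one \cite{AGP}.

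We couple the chain instead with a process that has the correct boundary layer and whose law is known exactly. Deep inside $K$ this law is proportional to $\mu$. Near the boundary, a point is described by its foot on a slightly smaller rounded body and by its height above the foot, and we make these two coordinates independent. The height follows a one-dimensional projected walk. The divergence theorem on the rounded boundary shows that this law is carried by a diffusion which differs from the Langevin diffusion, in essence, by an inward drift and by a slightly larger tangential noise. Both corrections are paid for by the total mean curvature, which is $O(\Lambda^2)$ for every convex body. The squared distance to the chain then grows at rate $\tilde O(\Lambda^2\eta)$ only.

Three tools are borrowed. The process is obtained from its marginals by the superposition principle of Figalli \cite{Fig} and Trevisan \cite{Tre}. We pass to total variation by a coupling with change of measure \cite{ATW}, in the discrete form developed by Altschuler and Chewi \cite{AC}. The potential is handled by a telescoping argument in the spirit of Durmus, Majewski and Miasojedow \cite{DMM}.

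Section~\ref{sec:constant} treats the uniform measure. We construct the rounded body in Subsection~\ref{sec:body}, the law of the height in Subsection~\ref{sec:line}, and the comparison process in Subsection~\ref{sec:process}. Subsection~\ref{sec:step} contains the one-step estimate, and Subsections~\ref{sec:tv} and \ref{sec:proof} deduce the theorem from it. Section~\ref{sec:general} adds the potential. Theorem~\ref{th:lower} is proved in Section~\ref{sec:lower}.

\section{The constant potential case}\label{sec:constant}
Here $f=0$, so that $L=0$, $\Lambda=n$, and the density of $\mu$ on $K$ is the constant $w=1/|K|$. We keep the symbols $L,\Lambda,w$ in the statements that will be used again in Section~\ref{sec:general}. After a translation we may assume that $\B\subset K\subset 2R\B$. Let $h_K(y)=\max_{x\in K}\langle x,y\rangle$, let $Q$ be the transition kernel of \eqref{eq:LMC}, and set
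\[
\ell=\sqrt\eta\,\log(1/\eta),\qquad \delta=\ell\Lambda .
\]
We assume that $\eta$ and $\delta$ are smaller than a small universal constant, since otherwise the right side of \eqref{eq:main} exceeds $1$ for a suitable $C$. We will often use that
\[
\eta\le\ell^2\le\delta^2,\qquad \eta\Lambda^2\le\delta^2,\qquad L\le\Lambda .
\]

\subsection{A rounded inner body}\label{sec:body}
Choose a polytope $K'$ with $(1-\ell^2)K\subset K'\subset K$, and put
\[
P=\{x:\ x+2\ell\B\subset K'\},\qquad D=P+\ell\B,\qquad \Sigma=\partial D .
\]
Then $P$ is a polytope. As $\B\subset K$, we have
\begin{equation}\label{eq:incl}
(1-3\ell)K\subset P\subset D\subset D+\ell\B\subset K .
\end{equation}
The hypersurface $\Sigma$ is of class $C^{1,1}$. Let $\sigma$ be its surface measure and $\nu$ its outer unit normal. Let $S$ be its shape operator, extended by $S\nu=0$, and let $H=\tr S$. Up to a null set, $\Sigma$ is a finite union of smooth pieces, one over each proper face of $P$. Over a face of codimension $j+1$, the matrix $S$ has $j$ eigenvalues equal to $1/\ell$ and its other eigenvalues vanish. So $H=j/\ell$, where $j=j(x)$ is a nonnegative integer. On the null set we put $S=0$. Finally,
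\[
\kappa(x)=h_K(\nu(x))-\langle x,\nu(x)\rangle-\ell\ \ge0,\qquad x\in\Sigma,
\]
is the gap between the supporting hyperplanes of $K$ and of $D+\ell\B$ with normal $\nu(x)$.

\begin{lemma}\label{lem:geom}
We have $\int_Dw\ge1-C\delta$. Moreover, all integrals being over $\Sigma$,
\begin{gather*}
\int w\,d\sigma\le C\Lambda,\qquad \int Hw\,d\sigma\le C\Lambda^2,\qquad \int H^2w\,d\sigma\le \frac{C\Lambda^2}{\ell},\\
\int \kappa w\,d\sigma\le C\delta^2,\qquad \int \kappa Hw\,d\sigma\le C\ell\Lambda^2 .
\end{gather*}
\end{lemma}
\begin{proof}
By \eqref{eq:incl}, $\int_Dw\ge(1-3\ell)^n\ge1-3\delta$. The other bounds follow from
\begin{equation}\label{eq:steiner}
\int_\Sigma\langle x,\nu\rangle\,(1+1/\delta)^{j}\,w\,d\sigma\le C\Lambda .
\end{equation}
To prove \eqref{eq:steiner}, let $D'=D+\Lambda^{-1}\B\subset(1+\Lambda^{-1})K$. The map $x\mapsto x+\nu/\Lambda$ is a bijection from $\Sigma$ to $\partial D'$ with Jacobian $(1+1/\delta)^j$. It preserves the normal and increases $\langle x,\nu\rangle$. Hence the left side of \eqref{eq:steiner} is at most $\int_{\partial D'}\langle x,\nu\rangle w=n|D'|/|K|\le en$.

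For $j\ge1$ we have $(1+1/\delta)^j\ge2^{j-1}/\delta\ge c\,j^2/\delta$. Therefore
\[
\int_\Sigma\langle x,\nu\rangle\, w\,d\sigma\le C\Lambda,\qquad \int_\Sigma\langle x,\nu\rangle\, j^2\,w\,d\sigma\le C\ell\Lambda^2 .
\]
By \eqref{eq:incl}, $\langle x,\nu\rangle\ge(1-3\ell)h_K(\nu)\ge h_K(\nu)/2\ge1/2$. This gives the three bounds that do not involve $\kappa$, and it also gives $\kappa\le6\ell\langle x,\nu\rangle$. If $j=0$, then $\nu$ is the normal of a facet of $P$. Such a facet lies in a facet hyperplane of $K'$ moved inward by $2\ell$, so $\kappa=h_K(\nu)-h_{K'}(\nu)\le2\ell^2\langle x,\nu\rangle$. In all cases $\kappa\le(2\ell^2+6\ell j)\langle x,\nu\rangle$ and $\kappa H\le6j\langle x,\nu\rangle$. The last two bounds follow.
\end{proof}

\subsection{The boundary layer in dimension one}\label{sec:line}
The height above $\Sigma$ will be modelled on a Brownian motion that is reflected at $0$ and projected back to $[0,\ell]$ at the end of each step. The main point is that in equilibrium the rate of reflection at $0$ is almost constant in time. A small change of the coefficients makes it exactly constant. We include a drift $-L/2$ for later use.

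\begin{lemma}\label{lem:line}
There are finite measures $(\theta_t)_{0\le t\le\eta}$ on $[0,\infty)$, weakly continuous in $t$ and all of the same mass $m\le4\ell$, and Borel functions
\[
1\le a_t(s)\le1+C\eta,\qquad L\le b_t(s)\le L+1,
\]
with the following properties. The measure $\theta_0$ is the image of $\theta_\eta$ under $s\mapsto\min(s,\ell)$. For every $C^2$ function $\phi$ with bounded first and second derivatives, $t\mapsto\int\phi\,d\theta_t$ is absolutely continuous and
\begin{equation}\label{eq:line}
2\frac{d}{dt}\int\phi\,d\theta_t=\int(a_t\phi''-b_t\phi')\,d\theta_t+\phi'(0).
\end{equation}
Finally,
\begin{equation}\label{eq:linemom}
\int s\,d\theta_t\le8\ell^2,\qquad \int(s-\ell)_+\,d\theta_\eta\le\frac\eta2,\qquad \int(s-2\ell)_+^2\,d\theta_\eta\le4\ell\eta^2 .
\end{equation}
\end{lemma}
\begin{proof}
Let $U_t=U_0+B_t-Lt/2+J_t$ be a Brownian motion with drift reflected at $0$, where $J$ is the increasing reflection term. The kernel $U_0\mapsto\min(U_\eta,\ell)$ on $[0,\ell]$ is Feller, so it has an invariant probability measure. Start $U$ from that measure, let $\vartheta_t$ be the law of $U_t$, and let $\lambda(dt)=2\,\E\,dJ_t$. It\^o's formula gives
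\begin{equation}\label{eq:ito1}
2\,d\!\int\phi\,d\vartheta_t=\Big(\int(\phi''-L\phi')\,d\vartheta_t\Big)dt+\phi'(0)\,\lambda(dt).
\end{equation}
By Skorokhod's formula, $U_t\le\max(\ell+B_t,B^*_t)\le\ell+B^*_t$, where $B_t^*=\max_{\tau\le t}(B_t-B_\tau)$ has the law of $|B_t|$. Thus, for $0<t\le\eta$,
\begin{equation}\label{eq:Utail}
\P(U_t\ge\ell)\le\tfrac34,\qquad \E U_t\le2\ell,\qquad \E(U_\eta-2\ell)_+^2\le\eta e^{-\ell^2/2\eta}\le\eta^2 .
\end{equation}

We now expand in Fourier series in time. For $k\in\mathbb Z$ let
\[
\hat\vartheta_k=\frac1\eta\int_0^\eta e^{-2\pi ikt/\eta}\,\vartheta_t\,dt,\qquad 
\hat\lambda_k=\frac1\eta\int_0^\eta e^{-2\pi ikt/\eta}\,\lambda(dt).
\]
If $\phi$ has compact support in $[0,\ell)$, then $\int\phi\,d\vartheta_\eta=\int\phi\,d\vartheta_0$. So \eqref{eq:ito1} yields
\[
\frac{4\pi ik}{\eta}\int\phi\,d\hat\vartheta_k=\int(\phi''-L\phi')\,d\hat\vartheta_k+\phi'(0)\hat\lambda_k .
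\]
The measure $\hat\vartheta_k$ has no atom at $0$. It therefore has a smooth density $v_k$ on $[0,\ell)$, and integration by parts shows that
\[
v_k''+Lv_k'=\frac{4\pi ik}\eta v_k,\qquad v_k(0)=\hat\lambda_k,\qquad v_k'(0)=-L\hat\lambda_k .
\]
Hence $v_0(s)=\hat\lambda_0e^{-Ls}$. The first bound in \eqref{eq:Utail} says that $\int_0^\ell v_0\ge1/4$, so $\hat\lambda_0\ge1/(4\ell)$. For $k\ne0$,
\[
v_k(s)=\hat\lambda_k\,e^{-Ls/2}\Big(\cosh\omega_ks-\frac{L}{2\omega_k}\sinh\omega_ks\Big),\qquad \omega_k^2=\frac{L^2}4+\frac{4\pi ik}\eta,
\]
where $r_k=\operatorname{Re}\omega_k\ge\sqrt{2\pi|k|/\eta}$ and $|L/2\omega_k|\le1/4$. The bracket has modulus at most $2e^{r_ks}$, and at $s=\ell$ its modulus is at least $e^{r_k\ell}/4$. Since the $\vartheta_t$ are positive measures, $|v_k|\le v_0$. Letting $s\to\ell$ gives $|\hat\lambda_k|\le4\hat\lambda_0e^{-r_k\ell}$, and then
\[
|v_k(s)|\le8\hat\lambda_0\,e^{-r_k\ell/2}\le8\hat\lambda_0\,\eta^{\sqrt{|k|}},\qquad 0\le s\le\ell/2 .
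\]
Summing the Fourier series, we find that $\lambda$ has a continuous density $\lambda_t$ with $|\lambda_t-\hat\lambda_0|\le C\eta\hat\lambda_0$. We also find that $\vartheta_t$ has a density on $[0,\ell/2]$ which is within $C\eta\hat\lambda_0$ of $v_0$.

Set $m=1/\max_t\lambda_t\le4\ell$, $\theta_t=m\vartheta_t$ and $\eps_t=1-m\lambda_t\in[0,C\eta]$. The density $\theta_t(s)$ is at least $1/2$ on $[0,\ell/2]$. With $\chi(s)=(1-2s/\ell)_+$ we have
\[
m\lambda_t\,\phi'(0)=\phi'(0)+\eps_t\int_0^{\ell/2}\Big(\chi\phi''-\frac2\ell\phi'\Big)ds .
\]
So \eqref{eq:line} holds with $a_t=1+\eps_t\chi/\theta_t(s)$ and $b_t=L+2\eps_t/(\ell\theta_t(s))$ on $[0,\ell/2]$, and with $a_t=1$, $b_t=L$ elsewhere. The first and third bounds in \eqref{eq:linemom} come from \eqref{eq:Utail}. For the second, note that $\int(s-\ell)_+d\theta_\eta=\int s\,d\theta_\eta-\int s\,d\theta_0$ and take $\phi(s)=s$ in \eqref{eq:line}.
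\end{proof}

\subsection{The comparison process}\label{sec:process}
Define probability measures $p_t$, $0\le t\le\eta$, by
\begin{equation}\label{eq:pt}
\int u\,dp_t=\frac1M\left(\int_Du\,w\,dx+\int_\Sigma\int_0^\infty u(x+s\nu(x))\,\theta_t(ds)\,w(x)\,\sigma(dx)\right).
\end{equation}
The normalizing constant $M$ does not depend on $t$. By Lemmas~\ref{lem:geom} and \ref{lem:line}, the second part has mass at most $C\delta$ and $|M-1|\le C\delta$. Hence
\begin{equation}\label{eq:close}
\text{both $p_t$ and $\mu$ are within $C\delta$ of $w\mathbf 1_D\,dx$ in total variation norm.}
\end{equation}
Also $p_0$ is the image of $p_\eta$ under the projection onto $D+\ell\B$. In particular it is supported in $K$.

A point $z$ outside the interior of $D$ can be written uniquely as $z=x+s\nu(x)$ with $x\in\Sigma$ and $s\ge0$. At such a point put
\begin{equation}\label{eq:coef}
A_t(z)=I+sS(x)+(a_t(s)-1)\,\nu\nu^{\top},\qquad \gamma_t(z)=H(x)+b_t(s).
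\end{equation}
In the interior of $D$ put $x=z$, $A_t=I$, and $s,\nu,\kappa,\gamma_t$ all equal to $0$. Note that $A_t\succeq I$. Along a process $(Z_t)$ we write $x_t,s_t,\nu_t,\kappa_t,A_t,\gamma_t$ for the values of these functions at $Z_t$.

We use the following superposition principle \cite[Theorem~2.5 and Proposition~2.8]{Tre}. Let $A_t(z)\succeq0$ and $F_t(z)\in\R^n$ be Borel. Let $(p_t)_{0\le t\le\eta}$ be a weakly continuous curve of probability measures with $\int_0^\eta\!\int(|A_t|+|F_t|)\,dp_t\,dt<\infty$. Suppose that
\[
\frac d{dt}\int u\,dp_t=\int\Big(\tfrac12\tr(A_t\nabla^2u)+\langle F_t,\nabla u\rangle\Big)dp_t
\]
in the integrated sense, for all $u\in C_c^2(\R^n)$. Then the martingale problem with coefficients $(A,F)$ has a solution whose time marginals are the $p_t$. Conditioned on its starting point, it is still a solution, for $p_0$-almost every starting point.

\begin{lemma}\label{lem:process}
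Let $\cG$ be a $\sigma$-field and let $Z$ be a $\cG$-measurable vector with law $p_0$. On an enlarged probability space there are a filtration $(\cF_t)$ with $\cG\subset\cF_0$, an $(\cF_t)$-Brownian motion $(W_t)$, and an adapted process $(Z_t)_{t\le\eta}$ such that $Z_0=Z$, $Z_t$ has law $p_t$, and
\[
dZ_t=A_t^{1/2}\,dW_t-\tfrac12\gamma_t\nu_t\,dt .
\]
\end{lemma}
\begin{proof}
Let $u\in C_c^2(\R^n)$. Below, the derivatives of $u$ in an integral involving $s$ are evaluated at $x+s\nu(x)$, and $u_\nu,u_{\nu\nu}$ denote derivatives in the direction $\nu(x)$. Applying \eqref{eq:line} on each normal ray gives
\begin{equation}\label{eq:normal}
2M\frac d{dt}\int u\,dp_t=\int_\Sigma\int(a_tu_{\nu\nu}-b_tu_\nu)\,\theta_t(ds)\,w\,d\sigma+\int_\Sigma u_\nu(x)\,w\,d\sigma .
\end{equation}
The last term equals $\int_D\Delta u\,w\,dx$. Next, every Lipschitz vector field $V$ on $\Sigma$ satisfies $\int_\Sigma\operatorname{div}_\Sigma V\,d\sigma=\int_\Sigma H\langle V,\nu\rangle\,d\sigma$. For fixed $s$ and $V(x)=w\,\nabla u(x+s\nu(x))$ this reads
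\begin{equation}\label{eq:tangent}
\int_\Sigma\Big(\tr\big((I-\nu\nu^\top+sS)\nabla^2u\big)-Hu_\nu\Big)w\,d\sigma=0 .
\end{equation}
Integrate \eqref{eq:tangent} against $\theta_t(ds)$ and add the result to \eqref{eq:normal}. We get the Fokker--Planck equation above with $F_t=-\gamma_t\nu/2$. The drift is bounded and $A_t$ has linear growth, so the superposition principle applies. Given $\cG$, draw a path from the solution conditioned to start at $Z$. The martingale part $\mathcal M_t$ of this path has bracket $\int A_t\,dt$. By L\'evy's theorem, $W_t=\int_0^tA_\tau^{-1/2}d\mathcal M_\tau$ is a Brownian motion.
\end{proof}

At the end of the step we project onto $D+\ell\B$. That is, we set
\[
o=(s_\eta-\ell)_+,\qquad Z'=Z_\eta-o\,\nu_\eta ,
\]
so that $Z'$ has law $p_0$ again.

\begin{lemma}\label{lem:moments}
For all $t\le\eta$,
\begin{gather*}
\E\tr(A_t-I)\le C\delta^2,\qquad \E s_t\le C\ell\delta,\qquad \E[\gamma_t(\ell+\kappa_t)]\le C\delta^2,\qquad \E\gamma_t^2\le C\Lambda^2,\\
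\E o\le C\eta\Lambda,\qquad \E[o\,\kappa_\eta]\le C\eta\delta^2,\qquad \E(o-\ell)_+^2\le C\eta^2 .
\end{gather*}
\end{lemma}
\begin{proof}
All these quantities vanish in the interior of $D$. Elsewhere $\tr(A_t-I)\le sH+C\eta$ and $0\le\gamma_t\le H+3\Lambda$. By \eqref{eq:pt}, each expectation is thus bounded by a sum of products of an integral against $\theta_t$ and an integral against $w\,d\sigma$. Lemmas~\ref{lem:geom} and \ref{lem:line} bound the seven expectations, in order, by $C$ times
\begin{gather*}
\ell^2\Lambda^2+\eta\ell\Lambda,\qquad \ell^2\Lambda,\qquad \ell(\ell\Lambda^2+\Lambda\delta^2),\qquad \ell(\Lambda^2/\ell+\Lambda^3),\\
\eta\Lambda,\qquad \eta\delta^2,\qquad \ell\eta^2\Lambda .\qedhere
\end{gather*}
\end{proof}

\subsection{A one-step estimate}\label{sec:step}
We now drive a step of the chain with the Brownian motion of Lemma~\ref{lem:process}. Nothing is assumed about the law of the point from which this step starts.

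\begin{proposition}\label{prop:step}
Let $V$ be a bounded $\cG$-measurable vector in $\R^n$, and let $Y'=\cP_K(V+W_\eta)$. Then
\[
\E|Y'-Z'|^2\le\E|V-Z|^2+C\eta\delta^2 .
\]
\end{proposition}
\begin{proof}
Let $V_t=V+W_t$, $q=V_\eta-Y'$ and $\Gamma=\int_0^\eta\gamma_t\,dt$. By It\^o's formula,
\begin{equation}\label{eq:itod}
\E|V_\eta-Z_\eta|^2=\E|V-Z|^2+\int_0^\eta\E\Big[\tr\big((A_t^{1/2}-I)^2\big)+\gamma_t\langle\nu_t,V_t-Z_t\rangle\Big]dt .
\end{equation}
The local martingale term has mean zero, because both processes are bounded in $L^2$ in the supremum norm and $\E\int\tr A_t\,dt<\infty$. As $A_t\succeq I$, the trace in \eqref{eq:itod} is at most $\tr(A_t-I)$. By the definition of $\kappa$,
\[
\langle\nu_t,V_t-Z_t\rangle\le\ell+\kappa_t+\operatorname{dist}(V_t,K).
\]
The distance to $K$ is convex and $(V_t)$ is a martingale, so $\operatorname{dist}(V_t,K)\le\E[\,|q|\mid\cF_t]$. With Lemma~\ref{lem:moments} we obtain
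\begin{equation}\label{eq:before}
\E|V_\eta-Z_\eta|^2\le\E|V-Z|^2+\E[\Gamma|q|]+C\eta\delta^2 .
\end{equation}

The projection pays for the middle term. We claim, with an extra term $\eta L$ for later use, that
\begin{equation}\label{eq:after}
\E|Y'-Z'|^2\le\E|V_\eta-Z_\eta|^2-\E[(\Gamma+\eta L)|q|]+C\eta\delta^2 .
\end{equation}
Write $V_\eta-Z_\eta=(Y'-Z')+(q-o\nu_\eta)$. Since $Z'\in K$ we have $\langle q,Y'-Z'\rangle\ge0$. Since $Y'\in K$ we have $o\langle\nu_\eta,Y'-Z'\rangle\le o\kappa_\eta$. Therefore
\[
|Y'-Z'|^2\le|V_\eta-Z_\eta|^2-|q-o\nu_\eta|^2+2o\kappa_\eta .
\]
Using $|q|\le|q-o\nu_\eta|+o$ and then $o\le\ell+(o-\ell)_+$, we get
\begin{align*}
(\Gamma+\eta L)|q|-|q-o\nu_\eta|^2&\le\tfrac14(\Gamma+\eta L)^2+(\Gamma+\eta L)\,o\\
&\le\tfrac14(\Gamma+\eta L)^2+\eta Lo+\ell\Gamma+\Gamma^2+(o-\ell)_+^2 .
\end{align*}
Lemma~\ref{lem:moments} gives $\E\Gamma^2\le C\eta^2\Lambda^2$ and $\ell\,\E\Gamma\le C\eta\delta^2$. It also shows that each remaining term, including $o\kappa_\eta$, has expectation at most $C\eta\delta^2$. This proves \eqref{eq:after}. Adding \eqref{eq:before} and \eqref{eq:after} finishes the proof.
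\end{proof}

\subsection{A bound in total variation}\label{sec:tv}
\begin{proposition}\label{prop:tv}
For every probability measure $\rho$ on $K$ and every $N\ge2$,
\[
\TV(\rho Q^N,\mu)\le C\,\frac{\cW_2(\rho,p_0)}{\sqrt{N\eta}}+C\delta\sqrt{\log N}.
\]
\end{proposition}
\begin{proof}
We add small shifts to the noise so as to steer the chain onto the comparison process. Let $(Y_0,\oZ_0)$ be an optimal coupling of $\rho$ and $p_0$. For $k=0,\dots,N-1$ set
\[
\alpha_k=\frac1{N-k},\qquad u_k=\alpha_k(\oZ_k-Y_k).
\]
Apply Proposition~\ref{prop:step} with $Z=\oZ_k$, with $V=Y_k+u_k$, and with $\cG$ the whole past. Call the resulting pair $(Y_{k+1},\oZ_{k+1})$, and call the Brownian increment $W^k_\eta$. Then $d_k=\E|Y_k-\oZ_k|^2$ satisfies $d_{k+1}\le(1-\alpha_k)^2d_k+C\eta\delta^2$. For $k\le N-2$ we have $\alpha_{k+1}(1-\alpha_k)=\alpha_k$, whence
\[
\alpha_{k+1}d_{k+1}\le\alpha_kd_k-\alpha_k^2d_k+C\alpha_{k+1}\eta\delta^2 .
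\]
Summing over $k\le N-2$ and using $\alpha_{N-1}=1$ gives
\begin{equation}\label{eq:shifts}
\sum_{k=0}^{N-1}\E|u_k|^2\le C\,\frac{\cW_2^2(\rho,p_0)}N+C\eta\delta^2\log N .
\end{equation}

The point $Y_N$ is obtained by running \eqref{eq:LMC} from $Y_0$ with $\sqrt\eta\,\xi_k$ replaced by $\zeta_k=u_k+W^k_\eta$. Given the past, $\zeta_k$ is Gaussian with mean $u_k$ and covariance $\eta I$. By the chain rule and the convexity of relative entropy, the entropy of $(Y_0,\zeta_0,\dots,\zeta_{N-1})$ relative to $\rho\otimes\mathcal N(0,\eta I)^{\otimes N}$ is at most $\sum_k\E|u_k|^2/(2\eta)$. By Pinsker's inequality and \eqref{eq:shifts}, $\TV(Y_N,\rho Q^N)$ obeys the stated bound.

It remains to show that $\TV(Y_N,\mu)\le C\delta$. By the choice of the last shift, $Y_N=\cP_K(\oZ_{N-1}+W_\eta^{N-1})$, where the two summands are independent and $\oZ_{N-1}$ has law $p_0$. The function $\psi=w\mathbf 1_D$ has bounded variation, so for each $v\in\R^n$,
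\[
\|\psi(\cdot-v)-\psi\|_1\le\int_D|\langle\nabla w,v\rangle|\,dx+\int_\Sigma|\langle\nu,v\rangle|\,w\,d\sigma .
\]
Averaging over $v\sim\mathcal N(0,\eta I)$ shows that Gaussian convolution changes $\psi$ by at most $\sqrt\eta\,(L+C\Lambda)\le C\delta$ in $L^1$. By \eqref{eq:close}, the law of $\oZ_{N-1}+W_\eta^{N-1}$ is within $C\delta$ of $\mu$. Since $\cP_K$ preserves $\mu$, so is the law of $Y_N$.
\end{proof}

\subsection{Proof of the upper bound}\label{sec:proof}
We always have $\cW_2(\rho,p_0)\le2R$. Choose $N_0=\lceil CR^2/\eta\rceil$ so that the first term in Proposition~\ref{prop:tv} is at most $1/8$ for $N=N_0$. Let $\Delta=C\delta\sqrt{\log N_0}$ bound both the second term and $\TV(p_0,\mu)$. Then
\[
\Delta\le C\Lambda\sqrt\eta\,\log^{3/2}(R^2/\eta),
\]
and we may assume that $\Delta\le1/8$.

Applied to point masses, Proposition~\ref{prop:tv} shows that the laws after $N_0$ steps from any two starting points are at distance at most $1/2$. So $Q^{N_0}$ contracts total variation by a factor $1/2$. Applied to $\rho=p_0$, it gives $\TV(\mu Q^{N_0},\mu)\le2\Delta$. Thus every probability measure $\rho$ on $K$ satisfies
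\[
\TV(\rho Q^{N_0},\mu)\le\tfrac12\TV(\rho,\mu)+2\Delta .
\]
Iterating over the last $\lfloor N/N_0\rfloor$ blocks of $N_0$ steps gives $\TV(\oX_N,\mu)\le2^{1-N/N_0}+4\Delta$, which is \eqref{eq:main}. For the values of $\eta$ and $N$ in Theorem~\ref{th:upper}, each term of \eqref{eq:main} is at most $\eps/2$.

\section{The general case}\label{sec:general}
We keep the standing assumptions and the body $D$ of Section~\ref{sec:constant}, now with $\Lambda=n+RL$. Extend $f$ to $\R^n$ by $y\mapsto\min_{x\in K}(f(x)+L|y-x|)$ and mollify. This gives a smooth convex $L$-Lipschitz function $g$ on $\R^n$ with $|g-f|\le\eta$ on $K$. It is used only in the analysis, and no bound on its Hessian is needed. Set
\[
w=e^{-g}\Big/\int_Ke^{-g}.
\]
Then $|\nabla w|\le Lw$ and $\TV(w\mathbf 1_K\,dx,\mu)\le C\eta$.

\subsection{Weighted boundary estimates}
\begin{lemma}
Lemma~\ref{lem:geom} holds for this weight $w$.
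\end{lemma}
\begin{proof}
Only the bound on $\int_Dw$ and inequality \eqref{eq:steiner} used that $w$ was constant. Since $|x|\le2R$ on $K$, a change of variables gives, for $0\le\tau\le1$,
\[
\int_{(1-\tau)K}w\ge(1-\tau)^ne^{-2\tau RL}\ge1-2\tau\Lambda,\qquad 
\int_{(1+\tau)K}w\le(1+\tau)^ne^{2\tau RL}\le e^{2\tau\Lambda}.
\]
The first bound and \eqref{eq:incl} give $\int_Dw\ge1-6\delta$. The map $x\mapsto x+\nu/\Lambda$ changes $w$ by a factor at most $e^{L/\Lambda}\le e$. So the left side of \eqref{eq:steiner} is at most
\[
e\int_{\partial D'}\langle x,\nu\rangle\,w=e\int_{D'}(n-\langle x,\nabla g\rangle)\,w\le e^3(n+4RL).\qedhere
\]
\end{proof}

\subsection{The comparison process with drift}
Lemma~\ref{lem:line} was proved for general $L$. Define $p_t$ by \eqref{eq:pt}; then \eqref{eq:close} still holds. Keep $A_t$ as in \eqref{eq:coef}, and outside the interior of $D$ replace $\gamma_t$ by
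\[
\gamma_t(z)=H(x)+b_t(s)-\langle\nabla g(x),\nu(x)\rangle .
\]
Because $L\le b_t\le L+1$, we still have $0\le\gamma_t\le H+3\Lambda$. This is the reason for the drift in Lemma~\ref{lem:line}.

\begin{lemma}\label{lem:process2}
Lemmas~\ref{lem:process} and \ref{lem:moments} hold for the equation
\[
dZ_t=A_t^{1/2}\,dW_t-\tfrac12\nabla g(x_t)\,dt-\tfrac12\gamma_t\nu_t\,dt .
\]
\end{lemma}
\begin{proof}
Identity \eqref{eq:normal} is unchanged, and its last term now equals $\int_D(\Delta u-\langle\nabla g,\nabla u\rangle)\,w\,dx$. For the field $V(x)=w(x)\nabla u(x+s\nu(x))$, the tangential derivative of $w$ turns \eqref{eq:tangent} into
\[
\int_\Sigma\Big(\tr\big((I-\nu\nu^\top+sS)\nabla^2u\big)-\langle\nabla g(x),\nabla u\rangle-\big(H-\langle\nabla g(x),\nu\rangle\big)u_\nu\Big)w\,d\sigma=0 .
\]
Adding the two identities as before gives the Fokker--Planck equation with $F_t=-(\nabla g(x)+\gamma_t\nu)/2$, and the superposition principle provides the process. The proof of Lemma~\ref{lem:moments} used nothing about $\gamma_t$ beyond $0\le\gamma_t\le H+3\Lambda$.
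\end{proof}

\subsection{The one-step estimate with drift}
\begin{proposition}\label{prop:step2}
Let $V$ be a bounded $\cG$-measurable vector in $\R^n$, and let $Y'=\cP_K(V+W_\eta)$. Then
\[
\E|Y'-Z'|^2\le\E|V-Z|^2+\eta\,\E[g(Y')-g(Z')]+C\eta\delta^2 .
\]
\end{proposition}
\begin{proof}
We use the notation of Proposition~\ref{prop:step}. The integrand in \eqref{eq:itod} has one more term, which by convexity satisfies
\[
\langle\nabla g(x_t),V_t-Z_t\rangle\le g(V_t)-g(x_t)+Ls_t .
\]
By Jensen's inequality, $\E g(V_t)\le\E g(V_\eta)\le\E g(Y')+L\,\E|q|$. By \eqref{eq:pt}, the law of $x_t$ does not depend on $t$. As $|Z'-x_\eta|\le s_\eta$, it follows that $\E g(x_t)\ge\E g(Z')-L\,\E s_\eta$. Finally $L\,\E s_t\le C\delta^2$ for all $t$, by Lemma~\ref{lem:moments}. So \eqref{eq:before} becomes
\[
\E|V_\eta-Z_\eta|^2\le\E|V-Z|^2+\eta\,\E[g(Y')-g(Z')]+\E[(\Gamma+\eta L)|q|]+C\eta\delta^2 .
\]
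The proof of \eqref{eq:after} is unchanged. Add the two inequalities.
\end{proof}

\subsection{Proof of Theorem~\ref{th:upper}}\label{sec:proof2}
It suffices to prove Proposition~\ref{prop:tv} for general $f$, since Subsection~\ref{sec:proof} used only that proposition and \eqref{eq:close}. Define $\alpha_k$, $(Y_k,\oZ_k)$ and $d_k$ as in its proof, but apply Proposition~\ref{prop:step2} with
\[
V=Y_k-\frac\eta2\nabla f(Y_k)+u_k .
\]
We take $u_k=\alpha_k(\oZ_k-Y_k)$ for $k\le N-2$, and
\[
u_{N-1}=\oZ_{N-1}-Y_{N-1}+\frac\eta2\nabla f(Y_{N-1}).
\]
As before, $Y_N$ is the output of \eqref{eq:LMC} with shifted noise, and $Y_N=\cP_K(\oZ_{N-1}+W^{N-1}_\eta)$. So only \eqref{eq:shifts} needs a new proof.

For $k\le N-2$ we have $V-\oZ_k=(1-\alpha_k)(Y_k-\oZ_k)-\frac\eta2\nabla f(Y_k)$. The subgradient inequality and the bound $|g-f|\le\eta$ give
\begin{equation}\label{eq:grad}
\E|V-\oZ_k|^2\le(1-\alpha_k)^2d_k-(1-\alpha_k)\,\eta\,\E[g(Y_k)-g(\oZ_k)]+2\eta^2+\tfrac14\eta^2L^2 .
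\end{equation}
The terms involving $g$ telescope if we introduce
\[
e_k=d_k-\eta\,\E[g(Y_k)-g(\oZ_k)]+\eta^2L^2 .
\]
Since $|\E[g(Y_k)-g(\oZ_k)]|\le L\sqrt{d_k}$, the quantity $e_k$ lies between $\frac12(d_k+\eta^2L^2)$ and $\frac32(d_k+\eta^2L^2)$. Proposition~\ref{prop:step2} and \eqref{eq:grad} yield
\[
e_{k+1}\le(1-\alpha_k)e_k-\alpha_k(1-\alpha_k)d_k+C\eta\delta^2 .
\]
Multiply by $\alpha_{k+1}$ and sum over $k\le N-2$ to get
\[
e_{N-1}+\sum_{k=0}^{N-2}\E|u_k|^2\le\frac{e_0}N+C\eta\delta^2\log N .
\]
Now $\E|u_{N-1}|^2\le4e_{N-1}$ and $e_0\le\frac32\big(\cW_2^2(\rho,p_0)+\eta\delta^2\big)$. This proves \eqref{eq:shifts}, and with it Theorem~\ref{th:upper}. \qed

\subsection{Stochastic gradients}\label{sec:sg}
Replace $\nabla f(\oX_k)$ in \eqref{eq:LMC} by $G(\oX_k,\omega_k)$, where the $\omega_k$ are i.i.d.\ and independent of the Gaussian noise. Assume that for every $x\in K$ the vector $\E G(x,\omega)$ is a subgradient of $f$ at $x$, and that $\E|G(x,\omega)|^2\le L^2$. Then Theorem~\ref{th:upper} remains true.

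To see this, draw $\omega_k$ just before the $k$-th use of Proposition~\ref{prop:step2} and include it in $\cG$. The vector $V$ is now square integrable, which is all that the proof of that proposition needs. The gradient entered the estimates only through \eqref{eq:grad} and the bound on $\E|u_{N-1}|^2$, and both hold after averaging over $\omega_k$. In the entropy computation we append the $\omega_k$ to both sequences, which adds no relative entropy. The chain is still Markov, so Subsection~\ref{sec:proof} applies.

\section{A lower bound}\label{sec:lower}
We prove Theorem~\ref{th:lower} with a product body. A long interval forces $N\eta$ to be large, and a second factor with much boundary forces $\eta$ to be small. Let $r=R/3\ge4$ and $I=[-r,r]$, and let $\B^d$ be the unit ball of $\R^d$.
\begin{itemize}
\item If $RL\le n$, take $K=I\times\B^{n-1}$ and $f=0$.
\item If $RL>n$, take $K=I\times T\times\B^{n-3}$, where $T=\{(x,y):0\le x\le r,\ |y|\le4x/r\}$, and let $f=Lx$.
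\end{itemize}
The triangle $T$ has inradius $4r/(4+\sqrt{r^2+16})\ge1$ and diameter at most $2r$. In both cases $K$ therefore has diameter at most $R$, and it contains a unit ball whose center has first coordinate $r-1$. We start the chain at this center. Translating it to the origin gives the form in the theorem. Assume that $\TV(\oX_N,\mu)\le\eps\le c$.

\begin{lemma}\label{lem:time}
We have $N\eta\ge cR^2\log(1/\eps)$.
\end{lemma}
\begin{proof}
The first coordinate is itself a Markov chain, with kernel $Q_1\psi(x)=\E\psi(\cP_I(x+\sqrt\eta\,\xi))$. Let $\mathcal C$ be the cone of bounded odd functions on $\R$ that are nonnegative on $[0,\infty)$. Gaussian convolution and composition with $\cP_I$ preserve $\mathcal C$, hence so does $Q_1$. Let $\phi(x)=\sin(\pi x/2r)$ and $\lambda=e^{-\pi^2\eta/8r^2}$. Then $\E\phi(x+\sqrt\eta\,\xi)=\lambda\phi(x)$ and $\phi\circ\cP_I-\phi\in\mathcal C$. So $Q_1\phi-\lambda\phi\in\mathcal C$, and by induction $Q_1^N\phi-\lambda^N\phi\in\mathcal C$. Since $\phi$ has mean zero on $I$, we conclude that $2\eps\ge\lambda^N\phi(r-1)\ge\lambda^N/2$.
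\end{proof}

In particular $N\ge1$. The next lemma says that a mixture of Gaussians cannot reproduce a sharp edge.

\begin{lemma}\label{lem:edge}
Let $p$ be the density of a mixture of Gaussian measures with covariance $\eta I$, and let $|v|\le\sqrt\eta$. If a function $q\ge0$ satisfies $q(z-v)=q(z)$ and $q(z+v)=0$, then
\[
\sum_{i=-1}^1|p-q|(z+iv)\ge\frac{q(z)}{20}.
\]
\end{lemma}
\begin{proof}
For a single Gaussian, $p(z)^2=e^{|v|^2/\eta}p(z-v)p(z+v)$. By Cauchy--Schwarz, every mixture satisfies $p(z)^2\le e\,p(z-v)p(z+v)$. If the terms $i=-1$ and $i=0$ are both at most $q(z)/2$, this forces $p(z+v)\ge q(z)/(6e)$.
\end{proof}

Let $V$ be the point that is projected in the last step, so that $\oX_N=\cP_K(V)$. The laws of $V$ and $\oX_N$ agree on the interior of $K$, which carries $\mu$. Hence $\TV(V,\mu)=\TV(\oX_N,\mu)\le\eps$. Let $p$ and $q$ be the marginal densities of $V$ and $\mu$ on the second factor of $K$. Then $p$ is a Gaussian mixture and $\int|p-q|\le2\eps$.

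In the first case let $d=n-1$ and $s=\min(\sqrt\eta,1/(4d))$. Apply Lemma~\ref{lem:edge} with $1-s<|z|<1$ and $v=sz/|z|$, and integrate in polar coordinates. The three points lie in three disjoint shells, on which the radial weight is at least $1/2$. We get $2\eps\ge ds/40$. Here $\Lambda\le3d$.

In the second case $rL>1$. Let $s=\min(\sqrt\eta,1/(rL))$ and $v=(0,s)$, and consider the points $z=(x,y)$ with
\[
\frac1{2L}\le x\le\frac1L,\qquad \frac{4x}r-s<y<\frac{4x}r .
\]
This set has area $s/(2L)$, and its translates by $-v,0,v$ are disjoint. The first two lie in $T$ and the third lies outside. Since $\int_Te^{-Lx}\le8/(rL^2)$, we have $q(z)\ge rL^2/(8e)$ on this set. Lemma~\ref{lem:edge} gives $2\eps\ge c\,rLs$. Here $\Lambda\le6rL$.

In both cases $\min(\Lambda\sqrt\eta,1)\le C\eps$. For small $\eps$ this means that $\eta\le C\eps^2/\Lambda^2$. Together with Lemma~\ref{lem:time}, this proves Theorem~\ref{th:lower}. \qed

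\end{document}
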